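\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}\xspace}
\newcommand{\W}[1]{\ensuremath{\mathsf{W}[#1]}}
\newcommand{\WSAT}{\ensuremath{\mathsf{W}[\mathsf{SAT}]}\xspace}
\newcommand{\mmsa}{\textsc{MMSA}\xspace}
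\newcommand{\lpath}{\textsc{LabelPath}\xspace}
\newcommand{\lcut}{\textsc{LabelCut}\xspace}

\title{Polynomial Inapproximability of Parameterized\\ Monotone Formula Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-\mmsa problem on formulas, the input is a monotone Boolean formula with $N$ leaves
and $m$ variables, and the task is to satisfy it by setting at most $k$ variables to one.

We prove that, for every $\eps>0$, approximating this problem within
$\max\{N^{1/500},m^{1-\eps}\}$ is \WSAT-hard under deterministic \FPT reductions.
Earlier results excluded only ratios $N^{o(1)}$.
The exponent of $m$ is optimal. So is the complexity assumption: an \FPT algorithm with this
ratio exists if and only if $\FPT=\WSAT$.
The problem remains \W{t}-hard for every $t$ when the depth of the formula is bounded by an
arbitrarily slowly growing computable function of $k$.

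We obtain the same polynomial inapproximability for Minimum Label $s$--$t$ Path and Minimum
Label $s$--$t$ Cut, parameterized by the number of labels in the solution, already on
series-parallel graphs. The reduction starts from the exact problem and uses no PCP theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Minimum Monotone Satisfying Assignment (\mmsa) is one of the most general covering problems.
Its input is a formula $\Phi$ built from AND and OR gates, and its objective is a smallest set
of variables that makes $\Phi$ true. We denote the size of such a set by $\opt(\Phi)$, the
number of leaves by $N$, and the number of variables by $m$. Formulas of depth two express Set
Cover. Formulas of unrestricted depth express \lpath and \lcut on series-parallel graphs: in an
edge-labeled graph, choose few labels whose edges connect two terminals, or separate them.

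In polynomial time, \mmsa is much harder to approximate than Set Cover. The problem was
introduced by Goldwasser and Motwani~\cite{GM97} and by Alekhnovich, Buss, Moran, and
Pitassi~\cite{ABMP01}. Dinur and Safra~\cite{DS04} showed that the ratio $2^{\log^{1-o(1)}N}$
is NP-hard at depth three, and Umans~\cite{Uma99} obtained a polynomial ratio for monotone
circuits. On the algorithmic side, \lpath and \lcut have $O(\sqrt M)$-approximations on graphs
with $M$ edges~\cite{HMS07,ZCTZ11}, which gives the ratio $O(\sqrt N)$ for formulas.

This paper concerns the case of a small optimum. We take an upper bound $k$ on the optimum as
the parameter, and allow \FPT running time, that is, $f(k)N^{O(1)}$ for a computable $f$.

\paragraph{Known lower bounds.}
Solving $k$-\mmsa exactly is \WSAT-complete~\cite{ADF95}, and Fellows, Guo, and
Kanj~\cite{FGK10} proved \W2-hardness of the two label problems. Marx~\cite{Mar13} showed that,
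unless $\FPT=\W2$, no \FPT algorithm achieves a ratio depending only on $k$, even at depth
four. The work of Karthik, Laekhanukit, and Manurangsi~\cite{KLM19} yields the ratio
$N^{1/\mathrm{poly}(k)}$ under $\FPT\ne\W1$, and hence excludes every ratio $N^{o(1)}$.
Recently, Guruswami, Lin, Ren, and Zheng~\cite{GLRZ26} excluded $N^{o(1)}$ under the weaker
assumption $\FPT\ne\W2$.

In all of these bounds the exponent tends to zero as $k$ grows. The loss has a common source.
Each reduction guesses a hash value for each of the $k$ elements of a solution. To defeat sets
of size $h$, every hash value needs about $\log h$ bits, so the formula has size
$h^{\Omega(k)}$. This leaves the following question open: does $k$-\mmsa on formulas have an
\FPT $N^{\delta}$-approximation for every $\delta>0$, or is some fixed polynomial ratio
already hard?

\subsection{Our Results}

\paragraph{Polynomial Inapproximability of $k$-\mmsa.}
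We show that a fixed polynomial ratio is as hard as the exact problem.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and every computable function $f$ with $f(k)\ge k$, it is \WSAT-hard to
decide, given a monotone formula $\Phi$ with $N$ leaves and $m$ variables and a parameter $k$,
which of the following holds:
\[
  \opt(\Phi)\le k
  \qquad\text{or}\qquad
  \opt(\Phi)>f(k)\cdot\max\{N^{1/500},\,m^{1-\eps}\}.
\]
\end{theorem}

Selecting every variable is an $m$-approximation, so the exponent $1-\eps$ cannot be improved.
The $O(\sqrt N)$-approximation shows that the dependence on $N$ is polynomial at best. We have
not tried to optimize the constant $1/500$. The hypothesis cannot be weakened either.

\begin{corollary}\label{cor:equiv}
Let $0<\eps<1$. Then $k$-\mmsa on formulas has an \FPT approximation algorithm with ratio
$\max\{N^{1/500},m^{1-\eps}\}$ if and only if $\FPT=\WSAT$.
\end{corollary}

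\paragraph{Slowly Growing Depth.}
The reduction increases the depth by an amount that depends only on the parameter. Any
unbounded depth is therefore enough for a polynomial gap.

\begin{theorem}\label{thm:depth}
Let $D$ be a computable, nondecreasing, unbounded function. The problem of
Theorem~\ref{thm:main}, restricted to formulas of depth at most $D(k)$, is \W{t}-hard for
every $t$.
\end{theorem}

\paragraph{Label Paths and Label Cuts.}
The gap carries over to labeled graphs.

\begin{theorem}\label{thm:label}
Let $\eps$ and $f$ be as in Theorem~\ref{thm:main}. For each of $k$-\lpath and $k$-\lcut,
consider the problem of distinguishing $\opt\le k$ from
$\opt>f(k)\cdot\max\{M^{1/500},m^{1-\eps}\}$ on graphs with $M$ edges and $m$ labels.
\begin{enumerate}
\item This gap problem is \WSAT-hard on simple series-parallel graphs.
\item On general graphs, directed or undirected, the exact problem has an \FPT reduction to
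the gap problem.
\end{enumerate}
\end{theorem}

\subsection{Proof Overview}

\subsubsection{Formulas as Games}
We use the correspondence of Karchmer and Wigderson~\cite{KW90} between monotone formulas and
games. A prover claims to hold a solution $\sigma=(\sigma_1,\dots,\sigma_K)\in[n]^K$ of an
exact instance $(F,K)$. A verifier asks questions about $\sigma$. Questions become AND gates
and answers become OR gates. In the NO case the verifier knows a small set $X$ of variables of
the new formula, and has to steer the game to a variable outside $X$. To get a polynomial gap,
the whole conversation may contain only $O(\log|X|)$ bits, with a constant independent of $K$.

We give every element of $[n]$ a bounded number of short \emph{tags}, which are elements of a
field $\F_q$. A variable of the new formula lists $S$ tag values of entries of $\sigma$, where
$q^S=n^{\Theta(1)}$. An honest solution selects a number of variables that depends only on
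$K$. We shall defeat every $X$ with $|X|<q^{(1-\eps)S}$ using $O(S)$ questions, each with an
answer in $\F_q$.

\subsubsection{From Small Selections to Short Conversations}
The verifier builds the name of a variable one tag at a time. We call the current prefix the
\emph{context}. A tag value is \emph{light} if appending it keeps at most a $q^{-(1-\eps)}$
fraction of the members of $X$ that extend the context. After $S$ light tags nothing of $X$
remains. The verifier does not know $\sigma$, so the difficulty is to find light tags without
wasting questions.

\paragraph{Paying for a search with its outcome.}
The tags are list recoverable: few elements have only non-light tags. It follows that at most
$q^{3\ell}$ elements fail to supply $\ell$ light tags in a row, once $\ell\ge g:=S/K$. Suppose
the verifier knows a position $i$ where $\sigma_i$ supplies at least $g$ light tags. He tries
$\ell=g,2g,4g,\dots$, and at each scale uses $O(\ell)$ fingerprints to identify $\sigma_i$ among
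the elements that supply fewer than $2\ell$. When he succeeds, he gains $\ell$ light tags at a
cost of $O(\ell)$ questions.

\paragraph{Finding a useful position.}
Call a tuple \emph{exceptional} if, in some context, none of its entries supplies $g$ light
tags. There are only $q^{O(S)}$ exceptional tuples over all contexts together. The verifier
therefore begins with $O(S)$ linear fingerprints of the whole tuple, after which at most one
exceptional tuple is still possible. This tuple does not satisfy $F$, and a single pass through
$F$ forces the prover to contradict it. From then on no exceptional tuple fits the
conversation. In each new context, short fingerprints of the individual entries determine one
candidate tuple. It contradicts one of the initial fingerprints, and linearity reveals a useful
position with only $K$ more questions. It is essential that $F$ is used once: each use costs
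$\Theta(\log n)$ bits, while the context may change $K$ times.

\paragraph{Origins of the ingredients.}
Hash tests that separate a small selection go back to~\cite{Mar13,KLM19}. Lin and
Zheng~\cite{LZ26} combine linear hashing of the tuples in a small selection with a list
recoverable code that limits the number of surviving guesses. We use the same two tools, but
apply them adaptively. Tracking how the density of a set changes during a protocol is familiar
from Raz and McKenzie~\cite{RM99}. The tags form a somewhere condenser in the sense
of~\cite{BKSSW10,Raz05}, and we use the point--line construction of Zuckerman~\cite{Zuc07}. We
include its analysis because we need parameters that are computable from $K$.

\subsection{Open Problems}

\paragraph{The optimal exponent.}
Assuming $\FPT\ne\WSAT$, the infimum of those $\delta$ for which an \FPT
$N^\delta$-approximation exists lies between $1/500$ and $1/2$. What is its value?

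\paragraph{Growth of the parameter.}
Our reduction turns the parameter $K$ into $2^{K^{O(1)}}$. Is there a reduction with a
polynomial gap and only polynomial growth of the parameter?

\subsection{Organization}
Section~\ref{sec:prelim} fixes the definitions and proves a fingerprinting lemma.
Section~\ref{sec:gap} contains the reduction and the results for formulas.
Section~\ref{sec:label} treats labeled graphs. The tags are constructed in
Appendix~\ref{app:tags}.

\section{Preliminaries}\label{sec:prelim}

We identify a Boolean assignment with the set of variables that it sets to one. Gates have
unbounded fan-in, and the size $|F|$ of a formula is its number of leaves. We write $\circ$ for
concatenation.

\subsection{Complexity Hypotheses}

\emph{Weighted satisfiability} asks whether a Boolean formula has a satisfying assignment with
exactly $K$ ones, where $K$ is the parameter. The class \WSAT consists of the problems with an
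\FPT reduction to it. For each $t$, the restriction to formulas of a suitable constant depth is
\W{t}-hard, and $\FPT\subseteq\W1\subseteq\W2\subseteq\dots\subseteq\WSAT$; see~\cite{DF13}.
The following hypothesis is thus implied by $\FPT\ne\W1$.

\begin{hypothesis}[$\FPT\ne\WSAT$]
Weighted satisfiability of Boolean formulas has no \FPT algorithm.
\end{hypothesis}

\subsection{Parameterized Problems}

\subsubsection{Minimum Monotone Satisfying Assignment}

\begin{definition}[$k$-\mmsa]
For a monotone formula $\Phi$, let $\opt(\Phi):=\min\{|X|:\Phi(X)=1\}$. The $k$-\mmsa problem
asks whether $\opt(\Phi)\le k$. A $\gamma$-approximation algorithm, given $(\Phi,k)$ with
$\opt(\Phi)\le k$, returns a satisfying assignment of size at most $\gamma k$.
\end{definition}

The next lemma is standard~\cite{ADF95}. We recall the proof to keep track of the depth.

\begin{lemma}\label{lem:exact}
Weighted satisfiability has a polynomial-time reduction to $K$-\mmsa that preserves the
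parameter $K\ge2$ and increases the depth by at most three.
\end{lemma}
\begin{proof}
Let $H$ be a formula with at least $K$ variables, and push its negations to the leaves.
Introduce a variable $u_{i,y}$ for each $i\in[K]$ and each variable $y$ of $H$. Replace the
literal $y$ by $\bigvee_i u_{i,y}$ and the literal $\neg y$ by
$\bigwedge_i\bigvee_{y'\ne y}u_{i,y'}$. Take the conjunction of the result with
$\bigvee_{y\ne y'}(u_{i,y}\wedge u_{i',y'})$ for all $i<i'$. An assignment of size at most $K$
satisfies the latter conditions exactly when it picks one $y$ for each $i$ and these $y$ are
distinct. On such an assignment every replaced literal has its intended value.
\end{proof}

\subsubsection{Label Paths and Label Cuts}

\begin{definition}[$k$-\lpath and $k$-\lcut]
The input is a graph with terminals $s\ne t$ and one label on every edge. A set $X$ of labels
is feasible for \lpath if the edges with labels in $X$ contain an $s$--$t$ path. It is feasible
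for \lcut if deleting these edges leaves no $s$--$t$ path. Both problems ask for a feasible set
of size at most $k$.
\end{definition}

\subsection{Polynomial Fingerprints}

\begin{lemma}\label{lem:finger}
Let $\mathcal P$ be a set of at most $q^r$ polynomials over $\F_q$ of degree less than $e$,
where $r$ is a nonnegative integer and $q\ge(2e)^3$. One can adaptively choose at most $3r$
points of $\F_q$ so that, whatever values are announced at these points, at most one member of
$\mathcal P$ agrees with all of them.
\end{lemma}
\begin{proof}
Suppose that $M\ge2$ polynomials remain. Two of them agree at fewer than $e$ points. Hence
there is a point at which at most $M^2e/q$ ordered pairs of distinct polynomials agree. Choose
this point. If $M'\ge2$ polynomials take the announced value, then
\[
  M'^2\le2M'(M'-1)\le 2M^2e/q\le M^2q^{-2/3}.
\]
So each point leaves at most $\max\{1,Mq^{-1/3}\}$ polynomials.
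\end{proof}

\section{Polynomial Inapproximability of $k$-\mmsa}\label{sec:gap}

Until Section~\ref{sec:hardness}, fix a rational number $0<\eps\le1/15$.

\subsection{List Recoverable Tags}

We need a bounded number of maps into a small field such that few elements are sent into
prescribed small sets by all of them. The following lemma is proved in
Appendix~\ref{app:tags}.

\begin{lemma}\label{lem:tags}
From $K\ge2$ one can compute integers $J\ge2$, $d\ge K^2$, and $n_0$ with the following
property. For every $n\ge n_0$, a deterministic algorithm computes in time $n^{O(1)}$ a prime
power $q$ and maps $\tau_1,\dots,\tau_J:[n]\to\F_q$ such that:
\begin{itemize}
\item \emph{(Size.)} $n\le q^d\le n^2$, \ $q\ge(2Kd)^3$, \ and $q^\eps\ge2KJ$.
\item \emph{(List recovery.)} For all $Y_1,\dots,Y_J\subseteq\F_q$ of size at most
$q^{1-\eps}$,
\[
  \bigl|\{v\in[n]:\tau_j(v)\in Y_j\text{ for every }j\in[J]\}\bigr|\le q^{d/K}.
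\]
\end{itemize}
\end{lemma}

\subsection{From Exact $K$-\mmsa to a Polynomial Gap}

\begin{theorem}\label{thm:reduction}
There are computable functions $k(\cdot)$, $\Delta(\cdot)$, $n_0(\cdot)$ and a deterministic
algorithm with the following behavior. Its input is a monotone formula $F$, an integer
$K\ge2$, and an integer $n\ge\max\{|F|,n_0(K)\}$. Its output is a monotone formula $\Phi$ with
$N$ leaves and $m$ variables such that:
\begin{itemize}
\item \emph{(Size.)} $N\le n^{O(1)}$, and the depth of $\Phi$ exceeds that of $F$ by at most
$\Delta(K)$.
\item \emph{(Completeness.)} $\opt(F)\le K$ implies $\opt(\Phi)\le k(K)$.
\item \emph{(Soundness.)} $\opt(F)>K$ implies
$\opt(\Phi)>n^{\eps^2/4}\cdot\max\{N^{1/500},m^{1-2\eps}\}$.
\item \emph{(Running time.)} The algorithm takes time $n^{O(1)}$, with an exponent independent
of $K$.
\end{itemize}
\end{theorem}

We regard the variables of $F$ as elements of $[n]$. Take $J,d,n_0,q$ and the maps $\tau_j$
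from Lemma~\ref{lem:tags}, and put
\[
  g:=\lceil d/K\rceil,\qquad S:=Kg.
\]
Then $K\le g\le d\le S\le2d\le q$. The construction has three steps.

\paragraph{Step 1: contexts and variables.}
A \emph{record} is a triple $(i,j,z)\in[K]\times[J]\times\F_q$. It stands for the statement
$\tau_j(\sigma_i)=z$ about an unknown tuple $\sigma\in[n]^K$. A \emph{context} is a sequence of
at most $S$ records, repetitions allowed. It is \emph{full} if it has length $S$, and
\emph{partial} otherwise. The formula $\Phi$ has a variable $x_\kappa$ for every full context
$\kappa$, and one more variable $x_0$, which only serves to avoid empty conjunctions. Since
$q^\eps\ge2KJ$,
\begin{equation}\label{eq:count}
  m=(KJq)^S+1\le q^{(1+\eps)S},
  \qquad
  \#\{\text{partial contexts}\}\le(KJq)^S\le q^{2S}.
\end{equation}

\paragraph{Step 2: transcripts.}
Since $n\le q^d$, we can assign distinct polynomials $P_v\in\F_q[Y]$ of degree less than $d$ to
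the elements $v\in[n]$. For $\sigma\in[n]^K$, let
\[
  P_\sigma(Y):=\sum_{i=1}^K Y^{d(i-1)}P_{\sigma_i}(Y).
\]
These polynomials have degree less than $Kd$ and are distinct for distinct tuples. Define
$\ev_a(v):=P_v(a)$, and let $\Qcal$ be the indexed family of the $J+q$ maps $\tau_j$ and
$\ev_a$, for $j\in[J]$ and $a\in\F_q$.

A \emph{transcript} $\pi$ is a sequence of entries of three kinds:
\begin{itemize}
\item a \emph{joint entry} $(a,z)$, stating that $P_\sigma(a)=z$;
\item a \emph{declaration} $\langle i,y\rangle$, stating that $\sigma_i=y$;
\item a \emph{local entry} $(i,\varphi,z)$ with $\varphi\in\Qcal$, stating that
$\varphi(\sigma_i)=z$.
\end{itemize}
We say that $\pi$ \emph{contains} a context if it has the entry $(i,\tau_j,z)$ for every record
$(i,j,z)$ of that context. Let $V_i(\pi)\subseteq[n]$ be the set of values of $\sigma_i$ that
satisfy all declarations and local entries at position $i$. The transcript is \emph{refuted} if
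one of the following holds:
\begin{itemize}
\item $V_i(\pi)=\emptyset$ for some $i$;
\item it has a joint entry $(a,z)$ and local entries $(i,\ev_a,z_i)$ for all $i\in[K]$, with
$z\ne\sum_i a^{d(i-1)}z_i$.
\end{itemize}
Both conditions can be tested in polynomial time. Define
\[
  \Lambda_\pi:=
  \begin{cases}
    \text{the conjunction of all $m$ variables}, & \text{if $\pi$ is refuted},\\[2pt]
    x_0\wedge\bigwedge\{x_\kappa:\kappa\text{ is full and contained in }\pi\},
      & \text{otherwise}.
  \end{cases}
\]

\paragraph{Step 3: the formula.}
We first unroll local queries. Let $\Psi^0_\pi:=\Lambda_\pi$ and, for $r\ge1$,
\[
  \Psi^r_\pi:=\bigwedge_{i\in[K],\ \varphi\in\Qcal}\ \bigvee_{z\in\F_q}
  \Psi^{r-1}_{\pi\circ(i,\varphi,z)}.
\]
Let $\Phi^0_\pi$ be the formula obtained from $F$ by the substitution
\begin{equation}\label{eq:subst}
  y\ \longmapsto\ \bigvee_{i\in[K]}\Psi^{144S}_{\pi\circ\langle i,y\rangle}
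\end{equation}
at every leaf. We then unroll joint queries: for $r\ge1$,
\[
  \Phi^r_\pi:=\bigwedge_{a\in\F_q}\ \bigvee_{z\in\F_q}\Phi^{r-1}_{\pi\circ(a,z)}.
\]
The output is $\Phi:=\Phi^{15S}_\pi$ for the empty transcript $\pi$.

\begin{claim}\label{clm:size}
We have $N\le q^{466S}\le n^{O(1)}$. The depth of $\Phi$ exceeds that of $F$ by at most
$318S+2$, and $\Phi$ can be constructed in time $n^{O(1)}$.
\end{claim}
\begin{proof}
A joint query multiplies the size by $q^2$, and a local query by $K(J+q)q\le q^3$. The
substitution~\eqref{eq:subst} contributes a factor $|F|K\le nK\le q^{2S}$. Each $\Lambda_\pi$
has at most $m\le q^{2S}$ leaves. Therefore
\[
  N\le q^{30S}\cdot q^{2S}\cdot q^{432S}\cdot q^{2S}=q^{466S},
\]
and $q^S\le q^{2d}\le n^4$. Each of the $159S$ queries adds two layers. The disjunction
in~\eqref{eq:subst} and the conjunction $\Lambda_\pi$ add one layer each. Every $\Lambda_\pi$
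is computable in polynomial time.
\end{proof}

\begin{claim}\label{clm:complete}
If $\opt(F)\le K$, then $\opt(\Phi)\le k(K):=(KJ)^S+1$.
\end{claim}
\begin{proof}
Choose $\sigma\in[n]^K$ whose set of entries satisfies $F$. Let $X$ consist of $x_0$ and all
$x_\kappa$ such that every record of $\kappa$ is true for $\sigma$. Then $|X|=(KJ)^S+1$.

Call a transcript truthful if all its entries are true for $\sigma$. A truthful transcript is
not refuted, and every context that it contains consists of true records. Thus
$\Lambda_\pi(X)=1$ for truthful $\pi$. Every query has a truthful answer, so by induction
$\Psi^r_\pi(X)=1$ for all $r$. In~\eqref{eq:subst}, the formula substituted for $y=\sigma_i$ is
then true, by its $i$-th disjunct. As $F$ is monotone, $\Phi^0_\pi(X)=1$ for truthful $\pi$. A
second induction gives $\Phi(X)=1$.
\end{proof}

\subsection{Soundness}

In this subsection we assume $\opt(F)>K$, fix a set $X$ of variables with
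\begin{equation}\label{eq:X}
  |X|<q^{(1-\eps)S},
\end{equation}
and prove that $\Phi(X)=0$. We describe a strategy for the verifier, who chooses the child at
each AND gate belonging to a query, against arbitrary answers. The strategy depends on $X$ and
need not be efficient.

Call a transcript \emph{rejecting} if it is refuted, or if it contains a full context $\kappa$
with $x_\kappa\notin X$. Every extension of a rejecting transcript is rejecting. Since $|X|<m$,
a rejecting $\pi$ has $\Lambda_\pi(X)=0$. Consequently, $\Psi^r_\pi(X)=0$ whenever the verifier
can force a rejecting transcript from $\pi$ with at most $r$ local queries.

\paragraph{Light records.}
For a context $\kappa$, let $w(\kappa)$ be the number of full contexts $\kappa'$ with prefix
$\kappa$ and $x_{\kappa'}\in X$. A record $\rho$ is \emph{light} at a partial context $\kappa$
if
\[
  w(\kappa\circ\rho)\le q^{-(1-\eps)}\,w(\kappa),
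\]
and \emph{heavy} otherwise. For fixed $\kappa,i,j$, at most $q^{1-\eps}$ records $(i,j,z)$ are
heavy. A context is light if each of its records is light at the prefix before it.
By~\eqref{eq:X}, a full light context $\kappa$ has $w(\kappa)<1$, so $x_\kappa\notin X$.

Let $\kappa$ be partial, $i\in[K]$, and $v\in[n]$. A \emph{run} of $v$ at $(\kappa,i)$ is a
sequence of records
\[
  (i,j_1,\tau_{j_1}(v)),\ \dots,\ (i,j_r,\tau_{j_r}(v)),\qquad 0\le r\le S-|\kappa|,
\]
each of which is light at the context formed by $\kappa$ and the records before it. A prefix of
a run is a run. Define
\[
  A_{\kappa,i}(\ell):=\bigl\{v\in[n]:v\text{ has no run of length }
  \min\{\ell,S-|\kappa|\}\text{ at }(\kappa,i)\bigr\}.
\]

\begin{claim}\label{clm:lists}
For every integer $\ell\ge g$, we have $|A_{\kappa,i}(\ell)|\le q^{3\ell}$.
\end{claim}
\begin{proof}
Let $v\in A_{\kappa,i}(\ell)$, and append a longest run of $v$ to $\kappa$. This run has length
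less than $\min\{\ell,S-|\kappa|\}$, so the resulting context $\kappa'$ is partial. By
maximality, $(i,j,\tau_j(v))$ is heavy at $\kappa'$ for every $j\in[J]$. For a given $\kappa'$,
Lemma~\ref{lem:tags} allows at most $q^g$ such elements $v$. The number of possible $\kappa'$
is at most $\sum_{r<\ell}(Jq)^r\le q^{2\ell}$.
\end{proof}

The set of \emph{exceptional} tuples is
\[
  \Dcal:=\bigcup_{\kappa\text{ partial}}A_{\kappa,1}(g)\times\dots\times A_{\kappa,K}(g).
\]
By~\eqref{eq:count} and Claim~\ref{clm:lists},
\begin{equation}\label{eq:D}
  |\Dcal|\le q^{2S}\cdot q^{3gK}=q^{5S}.
\end{equation}

\paragraph{Fingerprints that can be reused.}
Whenever the context changes, the verifier has to distinguish the elements of
$A_{\kappa,i}(g)$ from one another, for every $i$. Starting afresh each time would cost
$\Theta(S)$ queries per context. The next claim gives $O(S)$ queries in total. We say that a
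list of points \emph{separates} $A\subseteq[n]$ if no two of the polynomials $P_v$, $v\in A$,
agree at all of these points.

\begin{claim}\label{clm:reuse}
There are sequences $a_{i,1},a_{i,2},\dots\in\F_q$, one for each $i\in[K]$, with the following
property. For a partial context $\kappa$, let $r_i(\kappa)$ be the least $r$ such that
$a_{i,1},\dots,a_{i,r}$ separates $A_{\kappa',i}(g)$ for every prefix $\kappa'$ of $\kappa$,
including $\kappa$ itself. Then $\sum_{i=1}^K r_i(\kappa)<27S$ for every partial $\kappa$.
\end{claim}
\begin{proof}
Choose all points independently and uniformly. Fix $\kappa$ and write $r_i=r_i(\kappa)$,
allowing the value $\infty$. The variables $r_1,\dots,r_K$ are independent. There are at most
$S\le q$ prefixes, each with at most $q^{6g}$ pairs to separate. A given pair agrees at a
random point with probability at most $d/q\le q^{-2/3}$. Hence
$\Pr[r_i>r]\le q^{7g-2r/3}$, and so
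\[
  \Pr[r_i\ge21g+e]\le q^{-7g-2(e-1)/3}\le q^{-2e/3}\qquad\text{for every integer }e\ge1.
\]
If $\sum_i r_i\ge27S$, there are integers $e_1,\dots,e_K\ge0$ with sum $6S$ such that
$r_i\ge21g+e_i$ whenever $e_i>0$. There are at most $2^{6S+K}\le2^{7S}$ such vectors, and the
event for each has probability at most $q^{-4S}$. By~\eqref{eq:count}, the probability that
some partial context fails is at most $q^{2S}\cdot2^{7S}\cdot q^{-4S}<1$.
\end{proof}

\paragraph{The local queries.}
The next claim is the main part of the argument.

\begin{claim}\label{clm:local}
Let $\pi_0$ be a transcript such that every tuple in $\Dcal$ violates a joint entry or a
declaration of $\pi_0$. Then $\Psi^{144S}_{\pi_0}(X)=0$.
\end{claim}
\begin{proof}
We write $V_i$ for $V_i(\pi)$, where $\pi$ is the current transcript. These sets only shrink.
The verifier maintains a light context $\kappa$ contained in $\pi$, initially empty. He stops
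as soon as $\pi$ is refuted or $\kappa$ is full. In both cases $\pi$ is rejecting. Until then
he repeats an iteration with three parts.

\medskip\noindent\emph{(a) Isolating candidates.}
For every $i$, he asks those of the queries $(i,\ev_{a_{i,r}})$, $r\le r_i(\kappa)$, that he
has not asked before. Afterwards each set
\[
  C_i:=V_i\cap A_{\kappa,i}(g)
\]
has at most one element.

\medskip\noindent\emph{(b) Locating a position.}
He now finds a position $i$ with $C_i=\emptyset$. If there is none yet, write $C_i=\{c_i\}$ and
$c=(c_1,\dots,c_K)$. Then $c\in\Dcal$. Since $c_i\in V_i$ for all $i$, the tuple $c$ satisfies
every declaration. It therefore violates a joint entry $(a,z)$ of $\pi_0$. The verifier asks
$(i,\ev_a)$ for all $i\in[K]$ and receives answers $z_i$. If $z_i=P_{c_i}(a)$ for every $i$,
then
\[
  \sum_i a^{d(i-1)}z_i=P_c(a)\ne z,
\]
and the transcript is refuted. Otherwise some $c_i$ leaves $V_i$, and $C_i$ becomes empty.

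\medskip\noindent\emph{(c) Extending the context.}
Fix the position $i$ found in~(b). The verifier goes through the scales
$\ell=g,2g,4g,\dots$, with the invariant that
\begin{equation}\label{eq:inv}
  V_i\cap A_{\kappa,i}(\ell)=\emptyset\qquad\text{at the start of scale }\ell.
\end{equation}
For $\ell=g$ this is the outcome of~(b). At scale $\ell$, let
\[
  B:=\begin{cases}A_{\kappa,i}(2\ell),&\ell<d,\\ [n],&\ell\ge d.\end{cases}
\]
In both cases $|B|\le q^{6\ell}$, by Claim~\ref{clm:lists} or by $n\le q^d$. By
Lemma~\ref{lem:finger}, at most $18\ell$ evaluation queries at position $i$ reduce $V_i\cap B$
to at most one element.

Suppose an element $v$ remains. By~\eqref{eq:inv}, it has a run of length
$\min\{\ell,S-|\kappa|\}$ at $(\kappa,i)$. The verifier asks the tag queries of this run. If
all answers are the tags of $v$, he appends the run to $\kappa$. The new context is light and
contained in $\pi$, and the iteration ends. If some answer differs, then $v$ leaves $V_i$.

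Thus, unless the iteration ends, we have $V_i\cap B=\emptyset$. For $\ell<d$ this
is~\eqref{eq:inv} at scale $2\ell$. For $\ell\ge d$ it means that $V_i=\emptyset$, and the
transcript is refuted.

\medskip\noindent\emph{Counting the queries.}
The context only grows, and $r_i(\kappa)$ is nondecreasing under extension. By
Claim~\ref{clm:reuse}, part~(a) uses fewer than $27S$ queries over all iterations.

Let $\ell$ be the last scale reached in an iteration, with $\ell:=g$ if it stops before~(c).
Part~(b) uses at most $K\le g\le\ell$ queries. Part~(c) uses at most
$19(g+2g+\dots+\ell)<38\ell$. Every iteration except the last lengthens $\kappa$ by exactly
$\ell$, so the values of $\ell$ in these iterations sum to at most $S$. In the last iteration,
$\ell\le2d\le2S$. The total number of queries is therefore at most
$27S+39\cdot3S=144S$.
\end{proof}

\paragraph{The joint queries.}
It remains to establish the hypothesis of Claim~\ref{clm:local}.

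\begin{claim}\label{clm:sound}
$\Phi(X)=0$.
\end{claim}
\begin{proof}
Apply Lemma~\ref{lem:finger} to $\{P_c:c\in\Dcal\}$. By~\eqref{eq:D}, the verifier can choose
$15S$ joint queries so that, whatever the answers, at most one tuple in $\Dcal$ satisfies the
resulting transcript $\pi$. It suffices to show that $\Phi^0_\pi(X)=0$ for every such $\pi$.

Let $Z$ be the set of entries of the surviving tuple, or $Z:=\emptyset$ if there is none. Take
$y\notin Z$ and $i\in[K]$. The surviving tuple, if it exists, violates the declaration
$\langle i,y\rangle$. Every other tuple in $\Dcal$ violates a joint entry of $\pi$. By
Claim~\ref{clm:local},
\[
  \Psi^{144S}_{\pi\circ\langle i,y\rangle}(X)=0.
\]
So in~\eqref{eq:subst}, only the formulas substituted for variables $y\in Z$ can be true. Since
$F$ is monotone and $|Z|\le K<\opt(F)$, we get $\Phi^0_\pi(X)\le F(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
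Size, running time, and completeness are Claims~\ref{clm:size} and~\ref{clm:complete}. The
numbers $J$ and $S$ are computable from $K$, and hence so are $k(K)$ and $\Delta(K):=318S+2$.

If $\opt(F)>K$, then Claim~\ref{clm:sound} gives $\opt(\Phi)\ge q^{(1-\eps)S}$. Recall that
$q^S\ge n$ and $\eps\le1/15$. By Claim~\ref{clm:size} and~\eqref{eq:count},
\[
  \frac{q^{(1-\eps)S}}{N^{1/500}}\ge q^{(14/15-466/500)S}\ge n^{1/750},
  \qquad
  \frac{q^{(1-\eps)S}}{m^{1-2\eps}}\ge q^{2\eps^2S}\ge n^{2\eps^2}.
\]
Both $1/750$ and $2\eps^2$ exceed $\eps^2/4$, which proves soundness.
\end{proof}

\subsection{\texorpdfstring{\WSAT}{W[SAT]}-Hardness of $k$-\mmsa}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $0<\eps'\le\min\{1/15,\eps/2\}$. By Lemma~\ref{lem:exact}, it suffices to reduce
from an instance $(F,K)$ of $K$-\mmsa with $K\ge2$. Use Theorem~\ref{thm:reduction} with
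$\eps'$ in place of $\eps$. Put $k:=k(K)$, and take the least $n\ge\max\{|F|,n_0(K)\}$ with
$n^{\eps'^2/4}\ge f(k)$. This $n$ is at most $|F|$ plus a computable function of $K$, so the
reduction runs in \FPT time. A YES instance gives $\opt(\Phi)\le k$, and a NO instance gives
$\opt(\Phi)>f(k)\max\{N^{1/500},m^{1-\eps}\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
An approximation algorithm with the stated ratio solves the problem of Theorem~\ref{thm:main}
with $f(k)=k$. Conversely, if $\FPT=\WSAT$, we can decide in \FPT time whether
$\opt(\Phi)\le k$. Go through the variables, and fix each to zero whenever this keeps the
optimum at most $k$. The remaining variables form a satisfying assignment of size at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
By Lemma~\ref{lem:exact}, $K$-\mmsa is \W{t}-hard on formulas of some constant depth $t'$.
Proceed as for Theorem~\ref{thm:main}, but let $k$ be the least integer with $k\ge k(K)$ and
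$D(k)\ge t'+\Delta(K)$. This $k$ is computable from $K$, and increasing the parameter preserves
completeness.
\end{proof}

\section{Inapproximability of $k$-\lpath and $k$-\lcut}\label{sec:label}

We translate formulas into two-terminal graphs. A leaf becomes a single edge labeled by its
variable. For \lpath, AND becomes series composition and OR becomes parallel composition. For
\lcut, the two roles are exchanged. By induction on the formula, a set of labels is feasible if
and only if it satisfies the formula. For directed graphs, orient every edge from the first
terminal towards the second.

\begin{proof}[Proof of Theorem~\ref{thm:label}]
For the first part, apply Theorem~\ref{thm:main} with $2f$ in place of $f$, and translate the
formula. Subdivide each edge once and give both halves its label. This preserves the feasible
sets and produces a simple series-parallel graph with $M=2N$ edges. Since
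$2N^{1/500}\ge M^{1/500}$, the gap is as claimed.

For the second part, let $H$ be a labeled graph, and let $F$ be the monotone function that
accepts its feasible label sets. Define $|F|$ as the number of edges of $H$. The proofs of
completeness and soundness in Section~\ref{sec:gap} use only that $F$ is monotone. We can
realize $\Phi^0_\pi$ by replacing every edge of $H$ with label $y$ by the two-terminal graph
of the formula in~\eqref{eq:subst}. In \lpath, this graph connects its terminals exactly when
the formula is true. In \lcut, it is cut exactly when the formula is true. The remaining gates
of $\Phi$ are series and parallel compositions. The count in Claim~\ref{clm:size} now bounds
the number of edges, and we choose $n$ as in the proof of Theorem~\ref{thm:main}. Instances
with $K\le1$ are solved directly.
\end{proof}

\paragraph{AI methodology.}
The results and the text of this paper were produced by an AI model. The proofs have not been
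checked by a human referee or by a proof assistant.

\begin{thebibliography}{BKS{\textsuperscript{+}}10}

\bibitem[ABMP01]{ABMP01}
M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi.
Minimum propositional proof length is NP-hard to linearly approximate.
\emph{J. Symbolic Logic}, 66(1), 2001.

\bibitem[ADF95]{ADF95}
K.~Abrahamson, R.~Downey, and M.~Fellows.
Fixed-parameter tractability and completeness IV: On completeness for W[P] and PSPACE
analogues. \emph{Ann. Pure Appl. Logic}, 73(3), 1995.

\bibitem[BKS{\textsuperscript{+}}10]{BKSSW10}
B.~Barak, G.~Kindler, R.~Shaltiel, B.~Sudakov, and A.~Wigderson.
Simulating independence: New constructions of condensers, Ramsey graphs, dispersers, and
extractors. \emph{J. ACM}, 57(4), 2010.

\bibitem[DF13]{DF13}
R.~Downey and M.~Fellows.
\emph{Fundamentals of Parameterized Complexity}. Springer, 2013.

\bibitem[DS04]{DS04}
I.~Dinur and S.~Safra.
On the hardness of approximating label-cover. \emph{Inform. Process. Lett.}, 89(5), 2004.

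\bibitem[FGK10]{FGK10}
M.~Fellows, J.~Guo, and I.~Kanj.
The parameterized complexity of some minimum label problems.
\emph{J. Comput. Syst. Sci.}, 76(8), 2010.

\bibitem[GLRZ26]{GLRZ26}
V.~Guruswami, B.~Lin, X.~Ren, and X.~Zheng.
On the approximability of parameterized minimum monotone satisfying assignment.
arXiv:2607.06852, 2026.

\bibitem[GM97]{GM97}
M.~Goldwasser and R.~Motwani.
Intractability of assembly sequencing: Unit disks in the plane. In \emph{WADS}, 1997.

\bibitem[HMS07]{HMS07}
R.~Hassin, J.~Monnot, and D.~Segev.
Approximation algorithms and hardness results for labeled connectivity problems.
\emph{J. Comb. Optim.}, 14(4), 2007.

\bibitem[KLM19]{KLM19}
Karthik~C.~S., B.~Laekhanukit, and P.~Manurangsi.
On the parameterized complexity of approximating dominating set. \emph{J. ACM}, 66(5), 2019.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
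\emph{SIAM J. Discrete Math.}, 3(2), 1990.

\bibitem[LZ26]{LZ26}
B.~Lin and X.~Zheng.
Near-logarithmic inapproximability of parameterized set cover. arXiv:2609.19623, 2026.

\bibitem[Mar13]{Mar13}
D.~Marx.
Completely inapproximable monotone and antimonotone parameterized problems.
\emph{J. Comput. Syst. Sci.}, 79(1), 2013.

\bibitem[Raz05]{Raz05}
R.~Raz. Extractors with weak random seeds. In \emph{STOC}, 2005.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy. \emph{Combinatorica}, 19(3), 1999.

\bibitem[SdZ17]{SdZ17}
S.~Stevens and F.~de~Zeeuw.
An improved point-line incidence bound over arbitrary fields.
\emph{Bull. London Math. Soc.}, 49(5), 2017.

\bibitem[Uma99]{Uma99}
C.~Umans.
Hardness of approximating $\Sigma_2^p$ minimization problems. In \emph{FOCS}, 1999.

\bibitem[Vin11]{Vin11}
L.~A. Vinh.
The Szemer\'edi--Trotter type theorem and the sum-product estimate in finite fields.
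\emph{European J. Combin.}, 32(8), 2011.

\bibitem[ZCTZ11]{ZCTZ11}
P.~Zhang, J.-Y. Cai, L.-Q. Tang, and W.-B. Zhao.
Approximation and hardness results for label cut and related problems.
\emph{J. Comb. Optim.}, 21(2), 2011.

\bibitem[Zuc07]{Zuc07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of Max Clique and Chromatic Number.
\emph{Theory of Computing}, 3, 2007.

\end{thebibliography}

\appendix

\section{Construction of List Recoverable Tags}\label{app:tags}

We prove Lemma~\ref{lem:tags} by iterating the point--line condenser of~\cite{Zuc07}. For a set
$P$ of points and a set $L$ of lines in $\F_p^2$, let $I(P,L)$ be the number of incident pairs.
We rely on two incidence theorems. The first is the balanced case of the main bound of Stevens
and de~Zeeuw.

\begin{theorem}[\cite{SdZ17}]\label{thm:sdz}
There is an absolute constant $C_0$ such that, for every prime $p$, if $|P|=|L|=M$ and
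$M\le p^{4/3}$, then $I(P,L)\le C_0M^{22/15}$.
\end{theorem}

Their range is $M^{11}=O(p^{15})$, which includes the one above.

\begin{theorem}[\cite{Vin11}]\label{thm:vinh}
For every prime $p$, we have $I(P,L)\le|P||L|/p+\sqrt{p\,|P||L|}$.
\end{theorem}

\begin{lemma}\label{lem:inc}
There is an absolute integer constant $C\ge2$ such that, if $0<\eps\le1/15$,
$1\le M\le p^{2-2\eps}$, and $|P|,|L|\le M$, then $I(P,L)\le CM^{3/2-\eps/2}$.
\end{lemma}
\begin{proof}
If $M\le p^{4/3}$, enlarge $P$ and $L$ to size $\lfloor M\rfloor$ and apply
Theorem~\ref{thm:sdz}. Here $22/15=3/2-1/30\le3/2-\eps/2$. If $M>p^{4/3}$, then
$\sqrt p\le M^{3/8}$. Also $p\ge M^{1/(2-2\eps)}\ge M^{(1+\eps)/2}$. Theorem~\ref{thm:vinh}
then gives $I(P,L)\le M^{3/2-\eps/2}+M^{11/8}\le2M^{3/2-\eps/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tags}]
Let $\theta:=1-\eps/6$, and let $T$ be the least integer with $\theta^T\le K^{-2}$. Put
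\[
  J:=2^T,\qquad d:=\lceil(3/2)^T\rceil.
\]
Since $3\theta/2\ge1$, we have $d\ge\theta^{-T}\ge K^2$.

\medskip\noindent\emph{The maps.}
Start with $U_0:=[n]$, and write $u_s:=|U_s|$. For $0\le s<T$, use Bertrand's postulate to
choose a prime $p_s$ with $u_s^{1/3}\le p_s\le2u_s^{1/3}$, and let $U_{s+1}:=\F_{p_s}^2$. Fix
an injection of $U_s$ into $\F_{p_s}^3$, and define two maps from $U_s$ to $U_{s+1}$ by
\[
  \mu_{s,0}(a,b,c):=(a,c),\qquad \mu_{s,1}(a,b,c):=(b,\,ab+c).
\]
For a binary word $\omega$ of length $s\le T$, let $\tau_\omega:[n]\to U_s$ be the composition
of the maps selected by its letters. Put $q:=u_T=p_{T-1}^2$, and identify $U_T$ with $\F_q$.
The tags are the $J$ maps $\tau_\omega$ with $|\omega|=T$.

\medskip\noindent\emph{Size.}
We have $u_s^{2/3}\le u_{s+1}\le4u_s^{2/3}$, so by induction
\[
  n^{(2/3)^s}\le u_s\le64\,n^{(2/3)^s}.
\]
Hence $n\le q^d\le64^dn^{5/3}$. In particular $q\ge n^{1/d}$. All the size conditions of the
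lemma therefore hold once $n$ exceeds a bound computable from $K$, and for such $n$ the tables
of the tags can be computed in time $n^{O(1)}$.

\medskip\noindent\emph{List recovery.}
Let $A\subseteq[n]$ satisfy $|\tau_\omega(A)|\le q^{1-\eps}$ for all $\omega$ of length $T$.
Put $\beta_s:=(1-\eps)\theta^{T-s}$. We show by downward induction on $s$ that
\[
  |\tau_\omega(A)|\le u_s^{\beta_s}\qquad\text{whenever }|\omega|=s.
\]
For $s=T$ this is the assumption. Let $s<T$, and write $p=p_s$ and
$M:=u_{s+1}^{\beta_{s+1}}=p^{2\beta_{s+1}}\le p^{2-2\eps}$. View $\tau_{\omega0}(A)$ as a set
$L$ of lines, where $(a,c)$ is the line $y=ax+c$, and view $\tau_{\omega1}(A)$ as a set $P$ of
points. Both sets have size at most $M$. Each $(a,b,c)\in\tau_\omega(A)$ gives an incidence
between the line $(a,c)$ and the point $(b,ab+c)$, and this incidence determines $(a,b,c)$.

We have $M\ge n^{(2/3)^T\beta_0}$. After increasing $n_0$ by a computable amount, we may thus
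assume $M^{\eps/4}\ge8C$. Lemma~\ref{lem:inc} now gives
\[
  |\tau_\omega(A)|\le CM^{3/2-\eps/2}\le\tfrac18M^{3\theta/2}
  =\tfrac18(p^3)^{\beta_s}\le\tfrac18(8u_s)^{\beta_s}\le u_s^{\beta_s}.
\]
This completes the induction. For $s=0$ it yields
$|A|\le n^{\theta^T}\le q^{d/K^2}\le q^{d/K}$. Taking $A$ to be the set of elements whose tags
all lie in the given lists proves the lemma.
\end{proof}

\end{document}
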